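# Optimal normal approximation for order thresholding under arbitrary Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Akritas proved that the sum $T_k$ of the $k$ largest squares of $n$ independent standard normal variables is asymptotically normal when $k\to\infty$. We treat a Gaussian vector with arbitrary mean $\theta$ and arbitrary correlation matrix $\Sigma$. For every $1\le k\le n$, the total variation distance from $T_k$ to an explicit normal law is at most $C(1+\|\theta\|_\infty)\|\Sigma\|_{\rm op}/\sqrt k$, where $C$ is an absolute constant. For $\theta=0$ the bound is optimal jointly in $n$, $k$ and $\|\Sigma\|_{\rm op}$. If in addition $k$ is of order $n$, then $T_k$ is asymptotically normal if and only if $\|\Sigma\|_{\rm op}/\|\Sigma\|_F\to0$.

## 1. Introduction and results

Let $X=\theta+Z$, where $\theta\in\mathbb R^n$, $Z\sim N(0,\Sigma)$, and $\Sigma=(\rho_{ij})$ is a possibly singular correlation matrix. Write $|X|_{(1)}\ge\dots\ge|X|_{(n)}$ for the ordered absolute values. The order threshold statistic is
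$$T_k=\sum_{i=1}^k|X|_{(i)}^2 .$$

### 1.1 Previous results

**Independent coordinates.** The main theorem of Kim and Akritas [6, Theorem 3.1] states that $T_k$ is asymptotically normal if $\theta=0$, $\Sigma=I$ and $k\to\infty$. Their Theorem 4.3 extends this to balanced one-way ANOVA when $k/n$ converges. Neither theorem gives a rate. For general i.i.d. samples, Csörgő, Haeusler and Mason [3] characterized the limit laws of extreme sums. Expansions and rates of convergence for i.i.d. extreme sums appear in [12, 13], and for slightly trimmed sums in [5].

**Dependent coordinates.** The closest result is due to Ma, Feng and Wang [8]. They prove a central limit theorem, without a rate, under these conditions:

- $k=\lceil\gamma n\rceil$ for a fixed $\gamma\in(0,1)$;
- the eigenvalues of $\Sigma$ are bounded away from $0$ and $\infty$;
- the coordinates are strongly mixing at a geometric rate.

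The recent change-point theory of Yan, Zhuang and Feng [14] also assumes a bounded spectrum and geometric mixing, and treats fixed or proportional $k$. Both papers allow statistics computed from non-Gaussian samples, whereas we work with Gaussian data, as in [6]. Kulik [7] studies extreme sums for subordinated long-memory linear processes.

**Additive functionals.** Nourdin, Peccati and Yang [11] and Nourdin, Nualart and Peccati [9] give total variation bounds for $\sum_i f(Z_i)$, where $f$ is a fixed, once differentiable function and $Z$ is stationary. Their bounds involve sums of powers of $|\rho_{ij}|$ and constants depending on $f$. For $T_k$ the threshold is random and may tend to infinity, so those bounds do not give the results below.

### 1.2 New results

Throughout, $c,C$ are positive absolute constants that may change from line to line. We write $d_{TV}$ and $d_K$ for the total variation and Kolmogorov distances, $\phi$ and $\bar\Phi$ for the standard normal density and upper tail, and $\eta$ for a standard normal variable. Put
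$$\lambda=\|\Sigma\|_{\rm op}\ge1,\qquad B=1+\max_i|\theta_i| .$$
Let $u_k\ge0$ be the unique solution of $\sum_i\mathbb P(|X_i|>u_k)=k$, and define
$$S_k=\sum_{i=1}^n(X_i^2-u_k^2)_+,\qquad \mu_k=ku_k^2+\mathbb ES_k,\qquad \sigma_k^2=\operatorname{Var}S_k .$$
For $\theta=0$ we have $\bar\Phi(u_k)=k/(2n)$ and $\mu_k=k+2nu_k\phi(u_k)$, whatever $\Sigma$ is.

**Theorem 1.** For all $1\le k\le n$, all $\theta$ and all $\Sigma$, we have $\sigma_k^2\ge ck$ and
$$d_{TV}\big(T_k,N(\mu_k,\sigma_k^2)\big)\le \frac{CB\lambda}{\sigma_k}.$$
In particular, the distance is at most $CB\lambda/\sqrt k$.

The theorem needs no mixing, no summability of correlations and no lower bound on the spectrum, and $\lambda$ may grow. The bound contains no factor $\log(n/k)$, so $k$ may tend to infinity arbitrarily slowly. Since $\theta$ is arbitrary, it approximates the power of the test as well as its level.

**Theorem 2 (optimality).** There is an absolute constant $k_0$ such that, for $\theta=0$, $k_0\le k\le n$ and $\Lambda\ge1$,
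$$c\min\Big(1,\frac\Lambda{\sqrt k}\Big)\le\sup_{\Sigma:\,\lambda\le\Lambda}\ \inf_{G\text{ normal}}d_K(T_k,G)\le\sup_{\Sigma:\,\lambda\le\Lambda}d_{TV}\big(T_k,N(\mu_k,\sigma_k^2)\big)\le C\min\Big(1,\frac\Lambda{\sqrt k}\Big).$$

Thus $\lambda=o(\sqrt k)$ is the weakest bound on the largest eigenvalue that guarantees asymptotic normality. Taking $\Lambda=1$ shows that the exact rate in the setting of [6, Theorem 3.1] is $k^{-1/2}$, uniformly in $n$.

In the proportional regime we can decide asymptotic normality for each individual sequence of matrices. Write $\|\Sigma\|_F^2=\sum_{i,j}\rho_{ij}^2$.

**Theorem 3 (exact criterion).** Let $\theta=0$, $\Sigma=\Sigma_n$ and $\liminf k_n/n>0$. There exist $a_n>0$ and $b_n$ with $(T_{k_n}-b_n)/a_n\Rightarrow N(0,1)$ if and only if $\|\Sigma_n\|_{\rm op}/\|\Sigma_n\|_F\to0$. In that case $(T_{k_n}-\mu_{k_n})/\sigma_{k_n}$ converges to $N(0,1)$ in total variation.

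The distance bound of Theorem 1 is a special case of a bound for $L$-statistics with arbitrary weights. Let $\psi\in C^1[0,\infty)$ satisfy
$$\psi(0)=0,\qquad|\psi'(r)|\le2(1+r),\tag{1}$$
and set
$$T_k^\psi=\sum_{i\le k}\psi(|X|_{(i)}),\qquad S_k^\psi=\sum_{i\le n}\big(\psi(|X_i|\vee u_k)-\psi(u_k)\big).$$

**Theorem 4.** For real $w_1,\dots,w_n$, let
$$L=\sum_kw_kT_k^\psi,\qquad \mu=\sum_kw_k\big(k\psi(u_k)+\mathbb ES_k^\psi\big),\qquad\sigma^2=\operatorname{Var}\sum_kw_kS_k^\psi .$$
If $\sigma>0$, then $d_{TV}(L,N(\mu,\sigma^2))\le CB\lambda\,\sigma^{-1}\sum_k|w_k|$.

**Corollary 5 (unknown variance).** If $\nu\hat s^2\sim\chi^2_\nu$ is independent of $X$, then
$$d_{TV}\big(T_k/\hat s^2,\ N(\mu_k,\ \sigma_k^2+2\mu_k^2/\nu)\big)\le C\big(B\lambda k^{-1/2}+\nu^{-1/2}\big).$$

For example, consider Gaussian one-way ANOVA with a common variance and $n\ge2$ groups of arbitrary sizes. Let $X_i$ be the standardized difference between the $i$th group mean and the grand mean. These differences are negatively correlated, so $\Sigma=I-K$ with $K$ entrywise nonnegative. Since $\Sigma\succeq0$, the Perron–Frobenius theorem gives $\|K\|_{\rm op}\le1$, and hence $\lambda\le2$. The error under the null hypothesis is therefore $O(k^{-1/2}+\nu^{-1/2})$. In a balanced design the statistic of [6, Theorem 4.3] is $(1-1/n)T_k/\hat s^2$. So we obtain a rate in that theorem and need neither balance nor convergence of $k/n$.

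### 1.3 Method

We approximate $T_k$ by $ku_k^2+S_k$. This linearization is classical and is also used in [8]. We then apply the Malliavin–Stein method [10]. As in [9], we write an additive functional as a divergence and integrate by parts to avoid second derivatives.

There are two new estimates. Proposition 7 bounds the variance of the Stein factor using only $\lambda$, uniformly in the threshold. Proposition 9 controls both the linearization error and its gradient, which is what total variation requires.

## 2. Gaussian preliminaries

Let $\xi\sim N(0,I_n)$ and $Z_i=\langle v_i,\xi\rangle$, where the unit vectors $v_i$ are the columns of $\Sigma^{1/2}$. Then $\langle v_i,v_j\rangle=\rho_{ij}$ and $\sum_i\langle v_i,x\rangle^2\le\lambda|x|^2$. We write $\partial_i=\langle v_i,\nabla\rangle$ for the derivative in the direction $v_i$.

Let $\mathbb D$ be the Gaussian Sobolev space of functions of $\xi$, with inner product
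$$\langle F,G\rangle_*=\mathbb E[FG]+\mathbb E\langle\nabla F,\nabla G\rangle .$$
The space $C_c^\infty$ is dense in $\mathbb D$. A locally Lipschitz function with polynomially bounded gradient belongs to $\mathbb D$. For a vector field $U\in\mathbb D^n$, let $\|U\|_*^2$ be the sum of the squared norms of its Cartesian components. **The notation $U_i$ always means $\langle v_i,U\rangle$.** Applying the inequality above to $U$ and to its partial derivatives gives
$$\sum_i\|U_i\|_*^2\le\lambda\|U\|_*^2 .\tag{2}$$

We use three known facts.

**Integration by parts** [10, Chapter 2]. Put $\delta U=\langle\xi,U\rangle-\operatorname{div}U$. For $F\in\mathbb D$ and $U\in\mathbb D^n$,
$$\mathbb E[F\,\delta U]=\mathbb E\langle\nabla F,U\rangle .\tag{3}$$
If the Jacobian of $U$ is symmetric, then $\mathbb E(\delta U)^2=\|U\|_*^2$. Taking $U=g(Z_i)v_i$ in (3) gives
$$\mathbb E\big[F\,(Z_ig(Z_i)-g'(Z_i))\big]=\mathbb E[g(Z_i)\,\partial_iF].\tag{4}$$

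**Stein's bound** [10, Section 3.3]. For integrable $F$,
$$d_{TV}(F,N(0,1))\le\sup\big\{|\mathbb E[g'(F)-Fg(F)]|:\ g\in C^1,\ |g|\le2,\ |g'|\le2\big\}.\tag{5}$$

**The Gaussian Hölder inequality** of Chen, Dafnis and Paouris [2, Theorem 1]. Since $\Sigma\preceq\lambda I$, nonnegative measurable functions $g_i$ satisfy
$$\mathbb E\prod_ig_i(Z_i)\le\prod_i\big(\mathbb E\,g_i(Z_i)^\lambda\big)^{1/\lambda}.\tag{6}$$

We also need the following elementary Hardy and trace inequalities.

**Lemma 6.** For $F\in\mathbb D$, every $i$, and every Borel function $g\ge0$,
$$\|(1+|Z_i|)F\|_2\le3\|F\|_*,\tag{7}$$
$$\mathbb E[g(Z_i)F^2]\le C\|F\|_*^2\int_{\mathbb R}\frac{g(z)}{1+|z|}\,dz.\tag{8}$$

*Proof.* By density and Fatou's lemma we may assume $F\in C_c^\infty$. Integration by parts gives
$$\mathbb EZ_i^2F^2=\mathbb EF^2+2\mathbb E[Z_iF\partial_iF]\le\mathbb EF^2+\tfrac12\mathbb EZ_i^2F^2+2\mathbb E(\partial_iF)^2 .$$
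Hence $\|Z_iF\|_2\le2\|F\|_*$, which implies (7).

Let $\omega(z)=\phi(z)\mathbb E[F^2\mid Z_i=z]$. It has compact support, and $\omega'(z)=-z\omega(z)+2\phi(z)\mathbb E[F\partial_iF\mid Z_i=z]$. So the total variation of $(1+|z|)\omega(z)$ is at most
$$\mathbb EF^2+\mathbb E(1+|Z_i|)^2F^2+2\mathbb E\big[(1+|Z_i|)|F||\partial_iF|\big]\le16\|F\|_*^2 .$$
Thus $\omega(z)\le16\|F\|_*^2/(1+|z|)$, which proves (8). ∎

## 3. Sums of functions of the coordinates

Let $f_1,\dots,f_n$ be locally Lipschitz functions with
$$|f_i'(z)|\le A(1+|z|)\quad\text{for almost every }z.\tag{9}$$
Put $S=\sum_if_i(Z_i)$ and $\sigma^2=\operatorname{Var}S$. Let
$$h_i(z)=\frac1{\phi(z)}\int_z^\infty\big(f_i(y)-\mathbb Ef_i(\eta)\big)\phi(y)\,dy=\int_0^1\mathbb Ef_i'\big(tz+\sqrt{1-t^2}\,\eta\big)\,dt.\tag{10}$$
These are the two classical formulas for the unique solution of polynomial growth of Stein's equation $zh_i-h_i'=f_i-\mathbb Ef_i(\eta)$. For smooth $f_i$, the second follows by differentiating $\mathbb Ef_i(tz+\sqrt{1-t^2}\eta)$ in $t$. The general case follows by mollification.

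Differentiating Stein's equation gives, almost everywhere,
$$f_i'=h_i+zh_i'-h_i''.\tag{11}$$
The second formula in (10) gives $|h_i(z)|\le2A(1+|z|)$. By (11), $(\phi h_i')'=\phi\,(h_i-f_i')$. Integrate this from $z$ to $+\infty$ if $z\ge0$, and to $-\infty$ otherwise. We get
$$|h_i'(z)|\le \frac{3A}{\phi(z)}\int_{|z|}^\infty(1+y)\phi(y)\,dy .$$
Together with (11), this yields
$$|h_i'(z)|\le CA,\qquad|h_i''(z)|\le CA(1+|z|).\tag{12}$$

Define
$$H=\sum_ih_i(Z_i)v_i,\qquad\Gamma=\langle\nabla S,H\rangle=\sum_{i,j}\rho_{ij}f_i'(Z_i)h_j(Z_j).$$
The Jacobian $\sum_ih_i'(Z_i)v_iv_i^{\mathsf T}$ of $H$ is symmetric. Therefore
$$\delta H=S-\mathbb ES,\qquad\|H\|_*=\sigma,\qquad\mathbb E\Gamma=\sigma^2.\tag{13}$$

**Proposition 7.** Under (9), $\sqrt{\operatorname{Var}\Gamma}\le CA\lambda\sigma$.

*Proof.* Convolve each $f_i$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]$, where $\varepsilon\le1$. Then (9) holds with $2A$ in place of $A$. As $\varepsilon\to0$, the corresponding $S$ and $\Gamma$ converge in $L^2$ by dominated convergence. We may therefore assume that $f_i$ and $h_i$ are smooth, with all derivatives of polynomial growth. Below, $f_i$, $h_i$ and their derivatives are evaluated at $Z_i$.

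Let $\Psi$ be a polynomial in $\xi$ with mean zero. Write $\Psi=\sum_{q\ge1}\Psi_q$ for its Hermite decomposition by degree, and put $U=\nabla\sum_q\Psi_q/q$. Then $\delta U=\Psi$ and $\|U\|_*=\|\Psi\|_2$. By (3),
$$\mathbb E[\Gamma\Psi]=\mathbb E\langle\nabla\Gamma,U\rangle=\sum_i\mathbb E[f_i''H_iU_i]+\sum_i\mathbb E[h_i'U_i\,\partial_iS].\tag{14}$$
We show that the $i$th term of each sum is at most $CA\|H_i\|_*\|U_i\|_*$ in absolute value.

*First sum.* Differentiating (11) gives $f_i''=2h_i'+zh_i''-h_i'''$. By (4),
$$\mathbb E[f_i''H_iU_i]=\mathbb E\big[2h_i'H_iU_i+(h_i''U_i)\,\partial_iH_i+(h_i''H_i)\,\partial_iU_i\big].$$
By (12) and (7), $\|h_i''F\|_2\le CA\|F\|_*$ for every $F\in\mathbb D$. The Cauchy–Schwarz inequality now gives the claimed bound.

*Second sum.* By (11) and (4), every $F\in\mathbb D$ satisfies
$$\mathbb E[Ff_j']=\mathbb E[Fh_j+h_j'\partial_jF]=\langle F,h_j(Z_j)\rangle_* .$$
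Multiplying by $\rho_{ij}$ and summing over $j$ gives $\mathbb E[F\,\partial_iS]=\langle F,H_i\rangle_*$. Take $F=h_i'U_i$. The claimed bound follows because
$$\|h_i'U_i\|_*\le\|h_i'\|_\infty\|U_i\|_*+\|h_i''U_i\|_2\le CA\|U_i\|_* .$$

Combining these bounds with (2), (13) and (14),
$$|\mathbb E[\Gamma\Psi]|\le CA\sum_i\|H_i\|_*\|U_i\|_*\le CA\lambda\|H\|_*\|U\|_*=CA\lambda\sigma\|\Psi\|_2 .$$
Polynomials are dense in $L^2$, so the proposition follows. ∎

**Lemma 8.** For all $\theta$ and $\Sigma$, $\sigma_k^2\ge ck$.

*Proof.* Put $u=u_k$ and $f_i(z)=((\theta_i+z)^2-u^2)_+$. These functions are convex, so $h_i'\ge0$ by (10). Keeping only the Jacobian term in $\|H\|_*^2$, we obtain
$$\sigma_k^2\ge\sum_{i,j}\rho_{ij}^2\,\mathbb E[h_i'(Z_i)h_j'(Z_j)]\ge\sum_i\mathbb Eh_i'(\eta)^2 .$$
If $f_i=\sum_q\alpha_q\mathrm{He}_q$ is the Hermite expansion, then $h_i=\sum_{q\ge1}\alpha_q\mathrm{He}_{q-1}$. Hence
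$$\mathbb Eh_i'(\eta)^2=\sum_{q\ge2}\frac{q-1}q\,q!\,\alpha_q^2\ge\frac12\inf_{\ell\text{ affine}}\mathbb E\big(f_i(\eta)-\ell(\eta)\big)^2 .$$
Since $\sum_i\mathbb P(|X_i|>u)=k$, it suffices to show that this infimum is at least $c\,\mathbb P(|X_i|>u)$. By symmetry assume $\theta_i\ge0$, and put $z_0=u-\theta_i$.

If $z_0\le1$, then $f_i$ is a monic quadratic polynomial on $[1,2]$, so the infimum is at least $c$.

If $z_0>1$, then $f_i'$ jumps by $2u\ge2z_0$ at $z_0$. By convexity, $g=f_i-\ell$ satisfies
$$g(y-1/z_0)-2g(y)+g(y+1/z_0)\ge1\qquad\text{for }z_0\le y\le z_0+1/(2z_0).$$
The squares of these three values of $g$ therefore sum to at least $1/6$. At all three points $\phi\ge c\phi(z_0)$. Integrating over $y$ gives $\mathbb Eg(\eta)^2\ge c\phi(z_0)/z_0$. Finally, $\mathbb P(|X_i|>u)\le2\bar\Phi(z_0)\le2\phi(z_0)/z_0$. ∎

## 4. The random threshold

Fix $k$ and a function $\psi$ satisfying (1). Write $u=u_k$ and
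$$R=k\psi(u)+S_k^\psi-T_k^\psi .$$

**Proposition 9.** We have $\mathbb E|R|\le CB\lambda$. Moreover, for every $U\in\mathbb D^n$,
$$\mathbb E|\langle\nabla R,U\rangle|\le CB\lambda\|U\|_* .$$

*Proof.* If $k=n$, then $u=0$ and $R=0$. Assume $k<n$. For $r\ge0$ define
$$N(r)=\#\{i:|X_i|>r\},\qquad p_i(r)=\mathbb P(|X_i|>r),\qquad m(r)=\sum_ip_i(r),$$
$$\zeta(r)=N(r)-m(r),\qquad D(r)=|m(r)-k|,\qquad V(r)=\sum_ip_i(r)(1-p_i(r)).$$
Put $V_0=V(u)$ and $a=\sqrt{\lambda(V_0+\lambda)}\ge\lambda$. All the $p_i$ are decreasing, so
$$|V(r)-V_0|\le\sum_i|p_i(r)-p_i(u)|=D(r).\tag{15}$$

**Step 1: a change of variables.** Let $z=r-|\theta_i|$. Then $-p_i'(r)\ge\phi(z)$. If $z\ge0$, then $p_i\le2\bar\Phi(z)$, and if $z<0$, then $1-p_i\le\bar\Phi(|z|)$. In both cases
$$p_i(1-p_i)\le2\bar\Phi(|z|)\le\frac{6\phi(z)}{1+|z|}.$$
Since $1+r\le B(1+|z|)$, summing over $i$ gives $(1+r)V(r)\le6B|m'(r)|$. Changing variables on each side of $u$, we obtain for Borel $g\ge0$
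$$\int_0^\infty(1+r)V(r)\,g(D(r))\,dr\le12B\int_0^\infty g(x)\,dx.\tag{16}$$

**Step 2: concentration of the counts.** We suppress the argument $r$. By (6) and the inequality $e^y\le1+y+y^2$ for $|y|\le1$,
$$\mathbb Ee^{t\zeta}\le\prod_i\big(1+\lambda^2t^2p_i(1-p_i)\big)^{1/\lambda}\le e^{\lambda t^2V}\qquad(|t|\le1/\lambda).\tag{17}$$
Letting $t\to0$ gives $\mathbb E\zeta^2\le2\lambda V$. For $t=\pm1/(2a)$, (15) gives $\lambda t^2V\le\frac14+\frac D{4a}$. Markov's inequality then yields
$$\mathbb P(|\zeta|\ge D)\le3e^{-D/(4a)}.\tag{18}$$
We claim also that
$$\mathbb E(|\zeta|-D)_+\le C\,\frac{\lambda V}a\,e^{-D/(4a)}.\tag{19}$$

Suppose first that $D\ge a$. For all real $y$,
$$(|y|-D)_+\le Ca\,e^{-D/(2a)}\Big(\cosh\frac y{2a}-1\Big).$$
By (17) and $e^x-1\le xe^x$,
$$\mathbb E\cosh\frac\zeta{2a}-1\le\frac{\lambda V}{4a^2}\,e^{1/4+D/(4a)} .$$
These two bounds give (19).

Suppose next that $D<a$. By (15), $a^2=\lambda V_0+\lambda^2\le\lambda V+2\lambda a$. So either $a\le4\lambda$ or $a^2\le2\lambda V$. In the first case $\mathbb E|\zeta|\le2V\le8\lambda V/a$. In the second, $\mathbb E|\zeta|\le\sqrt{2\lambda V}\le2\lambda V/a$. This proves (19).

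**Step 3: the size of $R$.** We have
$$T_k^\psi=\int_0^\infty\psi'(r)\min(N(r),k)\,dr,\qquad S_k^\psi=\int_u^\infty\psi'(r)N(r)\,dr .$$
Consequently
$$R=\int_0^u\psi'(r)(k-N(r))_+\,dr+\int_u^\infty\psi'(r)(N(r)-k)_+\,dr .$$
Here $k-N=-\zeta-D$ for $r<u$, and $N-k=\zeta-D$ for $r>u$. Therefore
$$|R|\le\int_0^\infty|\psi'(r)|\,(|\zeta(r)|-D(r))_+\,dr.\tag{20}$$
Now (1), (19) and (16) give $\mathbb E|R|\le CB\lambda$.

**Step 4: the coordinates that contribute to $R$.** Let $J$ be the set of indices of the $k$ largest $|X_i|$, with ties broken by index. Let $J_0=\{i:|X_i|>u\}$. One of these sets contains the other. Their symmetric difference $\Delta$ therefore satisfies
$$|\Delta|=|\zeta(u)|,\qquad R=\pm\sum_{i\in\Delta}\big(\psi(|X_i|)-\psi(u)\big).\tag{21}$$
In particular, $\mathbb E|\Delta|^2\le2a^2$.

Outside finitely many affine hyperplanes in $\xi$-space, the sets $J$ and $J_0$ and the signs of the $X_i$ are locally constant. This is also true for singular $\Sigma$, because a tie that holds identically is always broken in the same way. Hence, almost surely,
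$$|\langle\nabla R,U\rangle|\le2\sum_{i\in\Delta}(1+|X_i|)\,|U_i|.\tag{22}$$

Let $M=\max_{i\in\Delta}D(|X_i|)$, with $M=0$ if $\Delta$ is empty. For $x>0$, let $r_-<u<r_+$ be the solutions of $D(r)=x$, when they exist. Suppose that $i\in\Delta$ and $D(|X_i|)>x$.

- If $|X_i|>u$, then $i\notin J$ and $r_+<|X_i|$. So $N(r_+)>k$, that is, $\zeta(r_+)>x$.
- If $|X_i|<u$, then $i\in J$ and $r_->|X_i|$. So $N(r_-)<k$, that is, $\zeta(r_-)<-x$.

By (18),
$$\mathbb P(M>x)\le6e^{-x/(4a)}.\tag{23}$$

**Step 5: the gradient of $R$.** Let $I_x=\{r\ge0:D(r)\le x\}$ and
$$W_x=\sum_i(1+|X_i|)^2\,U_i^2\,\mathbf 1\{|X_i|\in I_x\}.$$
We claim that, for $x\ge a$,
$$\mathbb EW_x\le CB^2\lambda^2\|U\|_*^2\,\frac x{a^2}.\tag{24}$$

If $x\ge V_0/2$, then $3x\ge V_0+\lambda=a^2/\lambda$. Since $1+|X_i|\le B(1+|Z_i|)$, (7) and (2) give $\mathbb EW_x\le9B^2\lambda\|U\|_*^2$, and (24) follows.

If $x<V_0/2$, then $V\ge V_0/2$ on $I_x$ by (15). So (16) gives $\int_{I_x}(1+r)\,dr\le24Bx/V_0$. By (8) and $1+|\theta_i+z|\le B(1+|z|)$, the expectation of the $i$th term of $W_x$ is at most
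$$CB\|U_i\|_*^2\int_{I_x}(1+r)\,dr\le CB^2\|U_i\|_*^2\,\frac x{V_0}.$$
Sum over $i$ using (2). Since $\lambda\le x<V_0/2$, we have $a^2\le\frac32\lambda V_0$, and (24) follows again.

On the event $\{ja\le M<(j+1)a\}$, the right side of (22) is at most $2|\Delta|^{1/2}W_{(j+1)a}^{1/2}$. Hölder's inequality with exponents $4,4,2$, together with (23) and (24), gives
$$\begin{aligned}\mathbb E|\langle\nabla R,U\rangle|&\le2\sum_{j\ge0}\mathbb P(M\ge ja)^{1/4}\,(\mathbb E|\Delta|^2)^{1/4}\,(\mathbb EW_{(j+1)a})^{1/2}\\&\le CB\lambda\|U\|_*\sum_{j\ge0}e^{-j/16}\sqrt{j+1}.\end{aligned}$$
The series converges, which completes the proof. ∎

## 5. Proofs of the upper bounds

*Proof of Theorem 4.* By scaling, assume $\sum_k|w_k|=1$. Then $S=\sum_kw_kS_k^\psi$ is a sum $\sum_if_i(Z_i)$ satisfying (9) with $A=2B$. Let $H$ and $\Gamma$ be as in Section 3. Let $R_k$ be the remainder of Section 4, and put $R=\sum_kw_kR_k$. By (13), $L-\mu=\delta H-R$.

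Put $F=(L-\mu)/\sigma\in\mathbb D$. For $g$ as in (5), formula (3) gives
$$\mathbb E[Fg(F)]=\sigma^{-2}\,\mathbb E\big[g'(F)\big(\Gamma-\langle\nabla R,H\rangle\big)\big]-\sigma^{-1}\mathbb E[Rg(F)].$$
Since $\mathbb E\Gamma=\sigma^2$,
$$d_{TV}(F,N(0,1))\le\frac{2\sqrt{\operatorname{Var}\Gamma}}{\sigma^2}+\frac{2\,\mathbb E|\langle\nabla R,H\rangle|}{\sigma^2}+\frac{2\,\mathbb E|R|}\sigma .$$
Proposition 7 bounds the first term by $CB\lambda/\sigma$. Proposition 9, applied to each $R_k$ with $U=H$ and $\|H\|_*=\sigma$, gives the same bound for the other two. ∎

*Proof of Theorem 1.* Apply Theorem 4 with $\psi(r)=r^2$ and a single nonzero weight, and use Lemma 8. ∎

*Proof of Corollary 5.* We may assume $\nu\ge10$. Put $\alpha=\nu/2$ and $G=1/\hat s^2$. The density of $G$ is proportional to $x^{-\alpha-1}e^{-\alpha/x}$, and $\mathbb EG^j=1+O(1/\nu)$ for $j\le4$. Hence $\mathbb E|G^2-1|\le C\nu^{-1/2}$. For $F=\sqrt\alpha\,(G-1)$, integration by parts gives
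$$\mathbb E[Fg(F)]=\mathbb E[G^2g'(F)]+\alpha^{-1/2}\mathbb E[Gg(F)].$$
By (5), $d_{TV}(G,N(1,2/\nu))\le C\nu^{-1/2}$.

Let $\eta$ be independent of $G$, and make three replacements.

1. Replace $GT_k$ by $G\mu_k+G\sigma_k\eta$. By Theorem 1 this costs at most $CB\lambda/\sqrt k$ in total variation.
2. Replace the result by $G\mu_k+\sigma_k\eta$. By (5), applied conditionally on $G$, this costs at most $2\mathbb E|G^2-1|$.
3. Replace $G$ by an $N(1,2/\nu)$ variable. This costs at most $C\nu^{-1/2}$.

The resulting law is $N(\mu_k,\sigma_k^2+2\mu_k^2/\nu)$. ∎

## 6. Proof of Theorem 3

We suppress the index $n$. For large $n$ we have $k\ge\gamma n$ and $u=u_k\le u_*$, with fixed $\gamma>0$ and $u_*<\infty$.

For an even square-integrable function $f$, the Hermite expansion gives
$$\operatorname{Var}\sum_if(Z_i)=\sum_{q=2,4,\dots}\frac{(\mathbb E[f(\eta)\mathrm{He}_q(\eta)])^2}{q!}\sum_{i,j}\rho_{ij}^q\le\|\Sigma\|_F^2\operatorname{Var}f(\eta).\tag{25}$$
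For $f(z)=(z^2-u^2)_+$ we have $\mathbb E[f(\eta)\mathrm{He}_2(\eta)]=2k/n+4u\phi(u)$ and $\mathbb Ef(\eta)^2\le3$. Thus
$$\sqrt2\,\gamma\|\Sigma\|_F\le\sigma_k\le\sqrt3\,\|\Sigma\|_F.\tag{26}$$
Sufficiency now follows from Theorem 1.

For necessity, suppose that $(T_k-b_n)/a_n\Rightarrow N(0,1)$ but $\lambda/\|\Sigma\|_F\not\to0$. By (26) we may pass to a subsequence on which $\lambda\ge\varepsilon\sigma_k$ for some $\varepsilon>0$, and on which $\lambda/n$ converges. By the convergence of types theorem, every weak limit of affine normalizations of $T_k$ is normal or constant. We contradict this in each of two cases.

**Case 1: $\lim\lambda/n>0$.** Let $e$ be a unit top eigenvector of $\Sigma$ and take $\eta=\langle e,\xi\rangle$. Then
$$\gamma\lambda\eta^2\le\gamma|Z|^2\le T_k\le|Z|^2 .$$
So $T_k/n$ is tight, and each of its subsequential limits is nonnegative and unbounded. Such a limit is neither normal nor constant.

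**Case 2: $\lambda=o(n)$.** Use the notation of Section 4 with $\psi(r)=r^2$. We have $a^2\le\lambda(n+\lambda)=o(n^2)$, so $M=o_P(n)$ by (23). Since $D(r)=2n|\bar\Phi(r)-\bar\Phi(u)|$ and $u\le u_*$, it follows that $\max_{i\in\Delta}|X_i^2-u^2|\to0$ in probability. Applying (25) to an indicator gives $\mathbb E|\Delta|^2\le\|\Sigma\|_F^2$. Hence $R=o_P(\sigma_k)$ by (21) and (26).

The variables $S^*=(S_k-\mathbb ES_k)/\sigma_k$ are bounded in $L^2$. Along a further subsequence they converge in law to a variable $G$. Since $R=o_P(\sigma_k)$, the variable $G$ is normal or constant.

Take $e$ and $\eta$ as in Case 1, and put $\alpha_i=\langle v_i,e\rangle$, so that $\sum_i\alpha_i^2=\lambda$. Given $\eta=y$, the variable $Z_i$ has law $N(\alpha_iy,1-\alpha_i^2)$. Thus $g(y)=\mathbb E[S^*\mid\eta=y]$ is even and convex, and $\mathbb Eg(\eta)^2\le1$. Since $f''\ge2\cdot\mathbf 1\{|z|>u\}$ in the sense of measures,
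$$g''(y)\ge\frac2{\sigma_k}\sum_i\alpha_i^2\,\mathbb P(|Z_i|>u\mid\eta=y).$$

Let $y\ge y_0:=1+2u_*$. If $|\alpha_i|\ge1/2$, then $|\alpha_iy|>u$, and the conditional probability is at least $1/2$. Otherwise the conditional standard deviation exceeds $1/2$, and the probability is at least $\bar\Phi(2u_*)$. So $g''\ge2\varepsilon'$ on $[y_0,\infty)$, where $\varepsilon'=\varepsilon\bar\Phi(2u_*)$.

Also $g(y_0)\ge-2$, because $g\le g(y_0)$ on $[-1,1]$ and $\mathbb Eg(\eta)^2\le1$. As $g$ is nondecreasing on $[0,\infty)$, we conclude that $g(y)\ge\varepsilon'(y-y_0)^2-2$ for $y\ge y_0$. Uniform integrability and Jensen's inequality give, for $x>0$,
$$\mathbb E(G-x)_+=\lim\mathbb E(S^*-x)_+\ge\bar\Phi\Big(y_0+\sqrt{(x+3)/\varepsilon'}\Big).$$
The right side decays only exponentially in $x$. This is impossible when $G$ is normal or constant. ∎

## 7. Proof of Theorem 2

Only the first inequality remains to be proved. We detect skewness with trigonometric test functions, in the spirit of [1].

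### 7.1 A test for non-normality

For a random variable $F$ with characteristic function $\chi$, put
$$\Theta_F(t)=-\operatorname{Im}\big[\chi(2t)\,\overline{\chi(t)}^{\,2}\big].$$

**Lemma 10.** If $\Theta_F\ge\varepsilon>0$ on $[1,2]$, then $d_K(F,G)\ge c\varepsilon$ for every normal $G$.

*Proof.* Let $\tilde F=2F-F'-F''$, where $F',F''$ are independent copies of $F$. Define $\tilde G$ in the same way. Then $d_K(\tilde F,\tilde G)\le3d_K(F,G)$, the variable $\tilde G$ is symmetric, and $\mathbb E\sin(t\tilde F)=-\Theta_F(t)$.

Fix a smooth probability density $\omega$ supported in $[1,2]$, and put $g(x)=\int\omega(t)\sin(tx)\,dt$. This is an odd Schwartz function. Hence
$$\varepsilon\le|\mathbb Eg(\tilde F)-\mathbb Eg(\tilde G)|\le\|g'\|_{L^1}\,d_K(\tilde F,\tilde G).\qquad∎$$

### 7.2 The tail of a squared normal variable

Define $Q:[0,\infty)\to[0,\infty)$ by $\mathbb P(\eta^2>Q(w))=e^{-w}$. The formula for the density of $\eta^2$ gives, for $w>0$,
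$$Q'=\int_0^\infty(1+x/Q)^{-1/2}e^{-x/2}\,dx,\qquad Q''=-Q'+\frac{Q'^2}2+\frac{Q'^2}{2Q}.$$
The first formula shows that $Q'$ is increasing, $0\le Q'\le2$ and $Q'^2\le2\pi Q$. The second then gives $0\le Q''\le\pi$.

Let $\mathcal E$ be a standard exponential variable, and let $\kappa_j(w)$ be the $j$th cumulant of $Q(w+\mathcal E)$. Since $0\le Q(w+\mathcal E)-Q(w)\le2\mathcal E$, each central moment is bounded uniformly in $w$. The moments $M_j(w)=\mathbb EQ(w+\mathcal E)^j$ satisfy $M_j'=M_j-Q^j$. Writing $s=\kappa_1'$, we obtain
$$s=\kappa_1-Q,\qquad s'=s-Q',\qquad\kappa_2'=\kappa_2-s^2,\qquad\kappa_3'=\kappa_3+s^3-3s\kappa_2.\tag{27}$$

The function $s(w)=\mathbb EQ'(w+\mathcal E)$ is increasing, and $s(0)=\mathbb E\eta^2=1$. Also $\kappa_2'=2\operatorname{Cov}(Q(w+\mathcal E),Q'(w+\mathcal E))\ge0$, so $\kappa_2\ge s^2$. Hence $\kappa_3'\le\kappa_3-2$. If $\kappa_3(w)<2$ for some $w$, this would force $\kappa_3\to-\infty$, which is impossible because $\kappa_3$ is bounded. In summary,
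$$1\le s\le2,\qquad s'\ge0,\qquad\kappa_2'\ge0,\qquad\kappa_2\ge s^2,\qquad\kappa_3\ge2.\tag{28}$$
By (27), the functions $s'$, $\kappa_2'$ and $\kappa_3$ are bounded and Lipschitz.

### 7.3 Independent coordinates

Let $\Sigma=I$ and $\varepsilon=k^{-1/2}$, with $k$ large. All error terms below are uniform in $n\ge k$ and $|t|\le4$.

We use Rényi's representation of exponential order statistics [4], as in [6]. With i.i.d. standard exponential variables $\mathcal E_j$, it gives
$$T_k\overset d=\sum_{j\le k}Q(Y+\mathcal E_j),\qquad Y=\sum_{j=k+1}^n\mathcal E_j/j .$$
Put $w_0=\mathbb EY$ and $\Xi=(Y-w_0)/\varepsilon$. Let
$$\beta=k\sum_{j=k+1}^nj^{-2},\qquad \beta_3=2k^2\sum_{j=k+1}^nj^{-3}.$$
Both lie in $[0,1]$. Expanding the logarithm of each factor of the characteristic function gives, uniformly for complex $|y|\le10$,
$$\mathbb Ee^{iy\Xi}=\exp\big(-\beta y^2/2-i\varepsilon\beta_3y^3/6+O(\varepsilon^2)\big).$$
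Cauchy's estimates allow us to differentiate this expansion. We get $\mathbb E\Xi^4=O(1)$ and, for real $|y|\le8$,
$$\mathbb E[\Xi e^{iy\Xi}]=i\beta y\,e^{-\beta y^2/2}+O(\varepsilon),\qquad\mathbb E[\Xi^2e^{iy\Xi}]=(\beta-\beta^2y^2)e^{-\beta y^2/2}+O(\varepsilon).$$

Let $F=\varepsilon(T_k-k\kappa_1(w_0))$. Given $Y$, the statistic $T_k$ is a sum of $k$ i.i.d. variables with bounded fourth central moments. So
$$\mathbb E[e^{itF}\mid Y]=\exp\Big(it\,\frac{\kappa_1(Y)-\kappa_1(w_0)}\varepsilon-\frac{t^2\kappa_2(Y)}2-\frac{i\varepsilon t^3\kappa_3(Y)}6\Big)+O(\varepsilon^2).$$
Expand at $w_0$, where all coefficients are evaluated from now on. The right side becomes
$$e^{its\Xi-t^2\kappa_2/2}\Big\{1+\varepsilon\Big(\frac{its'\Xi^2}2-\frac{t^2\kappa_2'\Xi}2-\frac{it^3\kappa_3}6\Big)\Big\}+O\big(\varepsilon^2(1+\Xi^4)\big).$$
Taking expectations gives
$$\mathbb Ee^{itF}=e^{-\tau^2t^2/2}\big\{1+i\varepsilon(s'\beta t/2-\gamma t^3)\big\}+O(\varepsilon^2),$$
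where $\tau^2=\kappa_2+\beta s^2\le C$ and, by (28),
$$\gamma=\frac{\kappa_3}6+\frac{\beta_3s^3}6+\frac{s'\beta^2s^2}2+\frac{\kappa_2'\beta s}2\in[1/3,C].$$
Hence $\Theta_F(t)=6\gamma t^3e^{-3\tau^2t^2}\varepsilon+O(\varepsilon^2)\ge c\varepsilon$ on $[1,2]$, once $k$ exceeds an absolute constant. By Lemma 10,
$$\inf_{G\text{ normal}}d_K(T_k,G)\ge c/\sqrt k\qquad\text{for }\Sigma=I.\tag{29}$$

### 7.4 Blocks of identical coordinates

Let $b$ be an integer with $b_0\le b\le\varepsilon_0\sqrt k$. The absolute constants $\varepsilon_0\le1$ and $b_0\in\mathbb N$ are chosen below. Partition the coordinates into $\lfloor n/b^2\rfloor$ blocks of size $b$ and singletons. Let the coordinates be identical within each block and independent across blocks. Then $\lambda=b$. The block sizes $n_j$, including the singletons, satisfy
$$\sum_jn_j^2\le2n,\qquad\tfrac12nb\le\sum_jn_j^3\le2nb,\qquad\sum_jn_j^4\le2nb^2.\tag{30}$$

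**The additive part.** Put $p=k/n$ and $w=\log(1/p)$. Then $S_k=\sum_jn_jY_j$ with i.i.d. $Y_j$. With probability $1-p$ the variable $Y_j$ is zero, and otherwise it has the law of $Q(w+\mathcal E)-Q(w)$. Thus $\mathbb EY_j^l\le Cp$ for $1\le l\le4$. By (28), the third cumulant of $Y_j$ is
$$\kappa=p\kappa_3(w)+3p(1-p)s(w)\kappa_2(w)+p(1-p)(1-2p)s(w)^3\ge2p .$$
For $|y|\le c$,
$$\log\mathbb Ee^{iy(Y_j-\mathbb EY_j)}=-\tfrac12y^2\operatorname{Var}Y_j-\tfrac i6\kappa y^3+O(py^4).$$

Set $\varepsilon=b/\sqrt k$ and $F_0=(S_k-\mathbb ES_k)/\sqrt k$. If $\varepsilon_0$ is small, (30) gives, for $|t|\le4$,
$$\mathbb Ee^{itF_0}=\exp\big(-\tau^2t^2/2-i\gamma\varepsilon t^3+O(\varepsilon^2)\big),\qquad\tau\le C,\quad\tfrac16\le\gamma\le C .$$
Fix $\varepsilon_0$ small enough that this implies $\Theta_{F_0}\ge c\varepsilon$ on $[1,2]$.

**The remainder.** In this model $\mathbb E|R|\le C$, independently of $b$. To see this, write $x=m(r)$. By independence of the blocks, (30) and $b^2\le k$,
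$$\mathbb E\zeta(r)^2\le2x,\qquad\mathbb E\zeta(r)^4\le12x^2+2kx .$$
Since $r^2=Q(\log(n/x))$, we have $|d(r^2)/dx|\le2/x$. Use $(|\zeta|-D)_+\le\min(|\zeta|,\zeta^4/D^3)$ in (20), with $\psi(r)=r^2$. Integrating over $x\in(0,n)$, we obtain
$$\mathbb E|R|\le\int_{|x-k|\le\sqrt k}\frac{2\sqrt2}{\sqrt x}\,dx+\int_{|x-k|>\sqrt k}\frac{24x+4k}{|x-k|^3}\,dx\le C .$$

It follows that $F=(T_k-\mu_k)/\sqrt k=F_0-R/\sqrt k$ satisfies $\Theta_F\ge(cb-C)/\sqrt k$ on $[1,2]$. Choose $b_0$ large. Lemma 10 then gives
$$\inf_{G\text{ normal}}d_K(T_k,G)\ge cb/\sqrt k.\tag{31}$$

### 7.5 Conclusion

Choose $k_0$ so that (29) holds for $k\ge k_0$ and $\varepsilon_0\sqrt{k_0}\ge b_0$. If $\Lambda<b_0$, use (29). Otherwise use (31) with $b=\lfloor\min(\Lambda,\varepsilon_0\sqrt k)\rfloor$. In both cases the lower bound of Theorem 2 follows. ∎

**Remark.** The factor $B$ cannot be deleted from Theorem 1, even for $\Sigma=I$. Let $k\to\infty$ with $k=o(\log n)$. Let $u\sim\sqrt{2\log n}$ and $\mu'$ be the null threshold and centering for $n-1$ coordinates, and take $\theta=(u,0,\dots,0)$.

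Let $T'$ be the sum of the $k$ largest of $X_2^2,\dots,X_n^2$, and let $Y'$ be the $k$th largest. Then $T_k=T'+(X_1^2-Y')_+$. By Theorem 1 and the moment bounds in Section 7.4, $T'-\mu'=O_P(\sqrt k)$. Rényi's representation and $Q'\le2$ give $Y'=u^2+O_P(1)$. Hence $(T_k-\mu')/(2u)\Rightarrow\eta_+$, which is not normal, although $\lambda/\sqrt k\to0$.
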